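\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\LS}{\mathcal L_{\rm S}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\epsilon}
\newcommand{\err}{\operatorname{err}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Resonance Dynamics and Markovian Approximation\\ without Spectral Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a $d$-level system, such as a register of $N$ qubits, coupled linearly to a thermal Bose field. We assume nothing about the level spacings of the system, and we impose no Fermi Golden Rule or mixing condition.

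For exponentially decaying reservoir correlations we prove a resonance expansion with constants independent of the dimension and of the system Hamiltonian. For a register it holds as soon as $N\lambda$ is small, $\lambda$ being the coupling constant. If the correlations only have a finite first moment $\eps=O(\lambda^2)$, then the reduced dynamics stays within $30d^5\eps$ of a semigroup for all times. The order $\eps$ is optimal, and some dependence on $d$ is unavoidable.

The semigroup can be taken completely positive at the price of an error $C_d\eps^{\alpha_d}$. For a fixed model with exponentially decaying correlations the error remains $O(\lambda^2)$. In general there is a loss: for certain six-level systems, every Lindblad semigroup has error at least $c\,\eps^{12/13}$.
\end{abstract}

\section{Introduction}

{\bf Description of the problem.} Let $H_{\rm S},V_1,\dots,V_m$ be hermitian matrices on $\mathbb C^d$, $d\ge2$, and consider
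\begin{equation}\label{H}
H=H_{\rm S}+H_{\rm R}+\sum_{a=1}^m V_a\otimes\phi(g_a).
\end{equation}
Here $H_{\rm R}$ generates the free dynamics of a massless Bose field on $\mathbb R^3$, and $\phi(g)=2^{-1/2}(a^*(g)+a(g))$, with $(1+|k|^{-1/2})g\in L^2$. The coupling constants are included in the $V_a$. Initially the field is uncorrelated with the system and is in its equilibrium state $\omega_\beta$, $0<\beta\le\infty$. We write $\Phi_t$ for the map taking the initial density matrix of the system to its reduced density matrix at time $t$, and $\LS=-i[H_{\rm S},\cdot\,]$.

The guiding example is the collectively coupled register of Merkli, Berman and Sigal \cite{MBS}, where $d=2^N$ and
\begin{equation}\label{reg}
H_{\rm S}=\sum_{i,j}J_{ij}S^z_iS^z_j+\sum_jB_jS^z_j,\qquad
V_1=\lambda_1\sum_jS_j^z,\qquad V_2=\lambda_2\sum_jS^x_j .
\end{equation}
Put $\lambda^2=\lambda_1^2+\lambda_2^2$. The main theorem of \cite{MBS} expands the matrix elements of $\Phi_t\rho$ in resonances, with remainders $O(N^2\lambda^2)$. It requires analytic form factors, a coupling small compared to the temperature, and non-overlapping resonances. The last condition means that $N\lambda$ is small compared to the least distance between distinct Bohr frequencies. For generic registers this distance is exponentially small in $N$.

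We ask what remains true without these hypotheses. The reservoir enters through the correlation functions $C_{ab}(t)=\omega_\beta(\phi(e^{it|k|}g_a)\phi(g_b))$. Set
\begin{equation}\label{eps}
c(t)=4\sum_{a,b}\|V_a\|\|V_b\||C_{ab}(t)|,\qquad
\gamma=\int_0^\infty c(t)\,dt,\qquad
\eps_\mu=\int_0^\infty te^{\mu t}c(t)\,dt,
\end{equation}
and $\eps=\eps_0$. For the register, these quantities are $O(N^2\lambda^2)$ when finite. Linear maps on matrices are measured in the diamond norm. This norm is submultiplicative, dominates the induced trace norm, and equals one on {\it channels} (completely positive, trace preserving maps). A {\it Lindbladian} is the generator of a semigroup of channels. For any linear map $G$ we define
\[
\err(G)=\sup_{t\ge0}\|\Phi_t-e^{tG}\|.
\]

\medskip\noindent
{\bf Discussion of main results.} The strongest statement one might hope for is
\begin{equation}\label{hope}
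\mbox{there is always a Lindbladian $\cL$ with }\err(\cL)\le C\eps,\mbox{ where $C$ is universal.}
\end{equation}
We prove that \eqref{hope} is false, for two independent reasons, and we establish the following substitutes.

\begin{itemize}
\item[-] {\it Resonances.} With exponential decay of correlations, $\Phi_t=e^{tG}Z+O(\eps_\mu e^{-\mu t})$ and $Z=1+O(\eps_\mu)$, with numerical constants (Theorem \ref{T1}). For the register this removes the condition on the Bohr frequencies. The admissible coupling is of order $1/N$, whatever $J_{ij}$ and $B_j$ are.

\item[-] {\it Slowly decaying correlations.} There is always a $G$ with $\err(G)\le30d^5\eps$ (Theorem \ref{T2}). This holds at every temperature, including zero.

\item[-] {\it Complete positivity.} There is always a Lindbladian with $\err(\cL)\le C_d\eps^{\alpha_d}$. For each fixed model with exponentially decaying correlations, higher order corrections to the Davies generator yield a Lindbladian with error $O(\lambda^2)$ (Theorem \ref{T3}).

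\item[-] {\it Obstructions.} The order $\eps$ cannot be improved, the factor $30d^5$ cannot be replaced by a constant, and $\alpha_d$ cannot be $1$ for $d\ge6$ (Theorem \ref{T4}).
\end{itemize}

The difficulty is that the system may relax arbitrarily slowly, or not at all. Then an arbitrarily small error in the generator can produce an error of order one in the dynamics. No truncation of the perturbation series at a fixed order controls this.

We do not determine the best exponent $\alpha_d$, and our proof gives no explicit value for it. We do not claim that the power $d^5$ is optimal. It also remains open whether, for a {\it fixed} analytic reservoir, the $O(\lambda^2)$ Lindblad bound is uniform in $H_{\rm S}$.

\medskip\noindent
{\bf Literature.} Davies \cite{Da} derived a Lindblad equation for bounded $\lambda^2t$. Merkli proved its validity for all times under a Fermi Golden Rule condition, with error $O(\lambda^2)$ for analytic form factors \cite{M1}, and $O(|\lambda|^{1/4})$ for correlations decaying like $t^{-4}$ \cite{M2}. Merkli and Song \cite{MS} treat overlapping resonances when the level spacing is small compared to the coupling. De Roeck and Kupiainen \cite{DK} obtain return to equilibrium from integrable correlations and a mixing Davies generator.

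Beyond the secular approximation, Nathan and Rudner \cite{NR} bound the residual in a Lindblad equation, and Ikeuchi and Mori \cite{IM} bound the error of temporal coarse graining uniformly in time. The two results closest to ours are recent. Pei and Chen \cite{PC} obtain a Lindbladian with time-uniform error $O(\lambda^2)$ for a finite first moment, assuming mixing on the time scale $\lambda^{-2}$. Agerskov and Nathan \cite{AN} need no mixing. For exponentially decaying correlations they obtain a master equation with an exponentially small residual, which by itself does not control the solution for all times. Other limitations of Lindblad descriptions are found in \cite{Tu,To}. Li, Lin and Ragone \cite{LLR} round almost idempotent channels to idempotent ones, a problem with one separation of time scales that is related to Theorem \ref{T3}.

Several tools are borrowed. Section \ref{S1} adapts the interpolation method of cluster expansions \cite{Br}; for exponentially decaying correlations, convergent expansions in irreducible diagrams appear in \cite{DF}. The fixed point equation of Section \ref{S2} is studied in \cite{NBW}. Lemma \ref{gram} uses the Gramian estimate for impulse responses from control theory \cite{BD}. The reduction by time scales in Section \ref{S4} follows \cite{Ka,CWSC}, where quantum complete positivity is not an issue.

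\section{Results}

We use one of the following two conditions.
\begin{itemize}
\item[{\bf (A)}] $\eps<\infty$.
\item[{\bf (B)}] There is a $\mu\ge2\gamma$ such that $\eps_\mu\le1/5$.
\end{itemize}

\noindent
{\bf Remarks.} 1. The analyticity condition of \cite{MBS} in a strip of width $\tau$ gives $C_{ab}(t)=O(e^{-\mu t})$ for every $\mu<\tau$. For such $\mu>0$, the register satisfies (B) if $N^2\lambda^2\le c_0$. The constant $c_0$ depends only on $\mu$ and on the functions $C_{ab}$.

2. For $g(k)=|k|^pe^{-|k|^2}$, the correlation function is $O(t^{-2p-2})$ at positive temperature and $O(t^{-2p-3})$ at zero temperature. Thus (A) covers all real $p>0$, respectively $p>-1/2$.

3. Theorems \ref{T1}--\ref{T3} hold, with the same proofs, for every stationary centered Gaussian reservoir with continuous correlations. The examples in Theorem \ref{T4} are of the form \eqref{H}, with one temperature.

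\subsection{Effective dynamics}

Let $V_b(s)=e^{isH_{\rm S}}V_be^{-isH_{\rm S}}$. The Redfield operator is
\[
\Lambda\rho=-\sum_{a,b}\int_0^\infty\big[V_a,\ C_{ab}(s)V_b(-s)\rho-\overline{C_{ab}(s)}\rho V_b(-s)\big]\,ds .
\]
If $P_\omega$ are the spectral projections of $\LS$, then $\Lambda_{\rm D}=\sum_\omega P_\omega\Lambda P_\omega$ is the Davies generator.

\begin{theorem}[Resonance expansion]\label{T1}
Assume (B). There are maps $G$ and $Z$ such that for all $t\ge0$
\begin{equation}\label{exp}
\|\Phi_t-e^{tG}Z\|\le\tfrac52\eps_\mu e^{-\mu t},\qquad
\|Z-1\|\le\tfrac52\eps_\mu,\qquad \err(G)\le\tfrac53\eps_\mu .
\end{equation}
Moreover, $\|G-\LS\|\le2\gamma$ and $\|G-\LS-\Lambda\|\le6\gamma\eps_\mu$.
\end{theorem}

Write the eigenvalues of $G$ as $i\varepsilon$. The $\varepsilon$ are the resonance energies, and they satisfy $0\le\operatorname{Im}\varepsilon\le2\gamma$. For the register, the Jordan decomposition of $G$ gives
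\[
[\Phi_t\rho]_{\underline\sigma,\underline\tau}
=\sum_\varepsilon e^{it\varepsilon}\,p^{\varepsilon}_{\underline\sigma,\underline\tau}(t)+O(N^2\lambda^2e^{-\mu t}).
\]
The $p^\varepsilon$ are polynomials in $t$, linear in $\rho$, and constant in $t$ if $\varepsilon$ is real or semisimple. The remainder is uniform in $N$, $J_{ij}$ and $B_j$.

\begin{theorem}[Finite first moment]\label{T2}
Assume (A). There is a $G$ such that $e^{tG}$ preserves trace and hermiticity, and
\[
\err(G)\le30\,d^5\eps .
\]
\end{theorem}

\subsection{Completely positive dynamics}

\begin{theorem}[Lindblad approximation]\label{T3}
{\rm(1)} For every $d$ there are $C_d,\alpha_d>0$ such that each model satisfying (A) has a Lindbladian $\cL$ with $\err(\cL)\le C_d\,\eps^{\alpha_d}$.

{\rm(2)} Fix a model with $\eps_\mu<\infty$ for some $\mu>0$, and replace $V_a$ by $\lambda V_a$. For small $\lambda$ there are Lindbladians
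\[
\cL(\lambda)=\LS+\lambda^2\Lambda_{\rm D}+O(\lambda^4),
\]
analytic in $\lambda^2$ and commuting with $\LS$, such that $\err(\cL(\lambda))\le C\lambda^2$. The constant $C$ depends on the model.
\end{theorem}

\subsection{Limits of the approximation}

\begin{theorem}[Lower bounds]\label{T4}
{\rm(1)} For the register \eqref{reg} with $\lambda_2=0$,
\[
\liminf_{\lambda_1\to0}\ \frac{\inf_G\err(G)}{N^2\lambda_1^2}\ \ge\
\frac43\sup_{t>0}\Big|\int_0^t\!\!\int_0^t\re C_{11}(u+v)\,du\,dv\Big| .
\]

{\rm(2)} There is a $c>0$ such that, for every small $x>0$, some model with $d=6$ and $\eps\le x$ satisfies $\err(\cL)\ge c\,x^{12/13}$ for all Lindbladians $\cL$.

{\rm(3)} For every $M$ there are models with arbitrarily small $\eps$ such that $\err(G)>M\eps$ for all linear maps $G$.
\end{theorem}

\noindent
{\bf Remarks.} 1. The right side in (1) is positive if $g_1\ne0$, so the order $N^2\lambda^2$ is optimal. It is infinite if $\re C_{11}$ eventually has one sign and has infinite first moment. Hence (A) cannot be dropped from an $O(\lambda^2)$ estimate.

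2. The proof of (2) is unchanged if uncoupled levels are added. Together with Theorem \ref{T2}, it shows that in each dimension $d\ge6$ general semigroups achieve a strictly better order than completely positive ones.

\section{Proofs}

A hat denotes the Laplace transform, and $*$ denotes convolution on $[0,\infty)$.

\subsection{The memory kernel}\label{S1}

\begin{proposition}\label{kernel}
If $\eps<1/2$, there is an integrable family $K(s)$ of hermiticity preserving maps, with $\tr K(s)\rho=0$, such that
\begin{equation}\label{NZ}
\hat\Phi(z)^{-1}=z-\LS-\hat K(z),\qquad \re z>0 .
\end{equation}
For every $\mu\ge0$ with $\eps_\mu<1/2$,
\begin{equation}\label{Kbd}
\int_0^\infty e^{\mu s}\|K(s)\|ds\le\frac{\gamma+\mu\eps_\mu}{1-\eps_\mu},\qquad
\int_0^\infty se^{\mu s}\|K(s)\|ds\le\frac{\eps_\mu}{1-2\eps_\mu}.
\end{equation}
\end{proposition}

\noindent{\bf Proof.} {\it Diagrams.} A {\it line} is a pair $\ell=(v,u)$ with $0\le v<u\le t$. To it we associate the two insertions
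\[
\rho\mapsto C_{ab}(u-v)V_b\rho-\overline{C_{ab}(u-v)}\rho V_b\ \mbox{ at time }v,\qquad
\rho\mapsto-[V_a,\rho]\ \mbox{ at time }u,
\]
summed over $a,b$. Let $D_t(\ell_1,\dots,\ell_n)$ be the time ordered product of all insertions, with $e^{s\LS}$ in between. It preserves hermiticity and has norm at most $\prod_jc(u_j-v_j)$. For a weight $0\le w(\ell)\le1$ and marked lines $\ell_1,\dots,\ell_k$, put
\[
\Phi^w_t[\ell_1,\dots,\ell_k]=\sum_{n\ge0}\frac1{n!}\int D_t(\ell_1,\dots,\ell_k,\ell_1',\dots,\ell_n')\prod_{j=1}^nw(\ell'_j)\,d\ell'_j .
\]
The series converges absolutely. By the Dyson expansion and Wick's theorem, it equals $\Phi_t$ for $w=1$ and $k=0$.

Given times $u_1<u_2<\cdots$ and numbers $s_j\in[0,1]$, we use the weights
\[
w_k(v,u)=\prod_{j\le k:\ v<u_j<u}s_j,\qquad w_0=1.
\]
For each of these weights,
\begin{equation}\label{unit}
\|\Phi^w_t[\ell_1,\dots,\ell_k]\|\le\prod_{j=1}^kc(u_j-v_j).
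\end{equation}
To see this, cut the time axis at each $u_j$ independently with probability $1-s_j$. Then $w(v,u)$ is the probability that $u$ and $v$ lie in the same piece. Take an independent copy of the reservoir for each pattern $A$ of cuts and each piece of $A$. At time $u$, couple the system to $\sum_A\sqrt{p_A}\,\phi_{a}^{A}(u)$, where $p_A$ is the probability of $A$ and $\phi^A_a(u)$ is the field of the copy whose piece contains $u$. This Gaussian field has covariance $wC_{ab}$. Thus $\Phi^w_t[\ell_1,\dots,\ell_k]$ is the partial trace of a unitary evolution, interrupted by the marked insertions. These act on the system only, and \eqref{unit} follows.

\smallskip
{\it Decoupling.} Singling out the earliest insertion gives
\begin{equation}\label{first}
\Phi_t=e^{t\LS}+\int_0^tF_{t-v}e^{v\LS}dv,\qquad F_t=\int_0^t\Phi^{w_0}_t[(0,u_1)]\,du_1 .
\end{equation}
Let $\ell_1=(0,u_1)$, and suppose that $\ell_1,\dots,\ell_k$ end at $u_1<\dots<u_k$. At $s_k=1$ we have $w_k=w_{k-1}$. At $s_k=0$ no line crosses $u_k$, so the series factorizes. Differentiating in $s_k$ marks one more line. Hence
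\begin{align*}
\Phi_t^{w_{k-1}}[\ell_1,\dots,\ell_k]
&=\Phi_{t-u_k}\,\Phi_{u_k}^{w_{k-1}}[\ell_1,\dots,\ell_k]\\
&\quad+\int_0^1ds_k\int_0^{u_k}dv\int_{u_k}^tdu\ w_{k-1}(v,u)\,\Phi^{w_k}_t[\ell_1,\dots,\ell_k,(v,u)].
\end{align*}
Iterate this identity, with $\ell_{k+1}=(v,u)$. The first terms contribute $\Phi*K_k$ to $F$. Here $K_k(u)$ is the integral of $\Phi_u^{w_{k-1}}[\ell_1,\dots,\ell_k]$, times weights in $[0,1]$, over all variables except $u_k=u$. Its last insertion is a commutator, so $\tr K_k(u)\rho=0$. By \eqref{unit}, $\|K_k\|\le\kappa_k$, where
\[
\kappa_1=c,\qquad \kappa_{k+1}(u)=\int_0^udu'\,\kappa_k(u')\int_0^{u'}c(u-v)\,dv .
\]
The remainder after $k$ steps is at most $\int\kappa_{k+1}$.

Fix $u'$ and put $s=u-v$. The $v$ with $0<v<u'<v+s$ have measure $\min(s,u')$, and $u-u'\le s$. Therefore, for $j=0,1$,
\[
\int_{u'}^\infty du\int_0^{u'}dv\ (u-u')^je^{\mu(u-u')}c(u-v)
\le\int_0^\infty s^j\min(s,u')e^{\mu s}c(s)\,ds\le(u')^j\eps_\mu .
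\]
Writing $u=u'+(u-u')$, we obtain
\begin{equation}\label{kap}
\int e^{\mu u}\kappa_{k+1}\le\eps_\mu\int e^{\mu u}\kappa_k,\qquad
\int ue^{\mu u}\kappa_{k+1}\le2\eps_\mu\int ue^{\mu u}\kappa_k .
\end{equation}
So the remainder tends to zero, and $F=\Phi*K$ with $K=\sum_kK_k$. Now \eqref{first} gives \eqref{NZ}. The bounds \eqref{Kbd} follow from \eqref{kap} and $e^{\mu s}\le1+\mu se^{\mu s}$. \qed

\medskip
Let $K^\theta=\sum_kK_k^\theta$ be the kernel for the couplings $\sqrt\theta\,V_a$. The diagram series shows that $K_k^\theta(u)$ is entire in $\theta$, and
\begin{equation}\label{theta}
\|K_k^\theta(u)\|\le\theta^k\kappa_k(u)\quad(\theta\ge0),\qquad
\|K_k^\theta(u)\|\le|\theta|^k\kappa_k(u)e^{|\theta|\gamma u}\quad(\theta\in\mathbb C).
\end{equation}

\subsection{Proof of Theorem \ref{T1}}\label{S2}

Put $r=\eps_\mu/(1-2\eps_\mu)\le\frac53\eps_\mu\le\frac13$. Since $e^{s\LS}$ is an isometry, $\|e^{-s(\LS+M)}\|\le e^{s\|M\|}$. Consider
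\begin{equation}\label{fix}
M\mapsto\int_0^\infty K(s)e^{-s(\LS+M)}ds
\end{equation}
on the ball $\|M\|\le2\gamma$. By \eqref{Kbd} with exponent $2\gamma$, its values have norm at most $7\gamma/4$. By Duhamel's formula its Lipschitz constant is at most $r$. Let $M$ be its fixed point, and $G=\LS+M$.

We have $e^{-sG}-e^{-sz}=\int_0^se^{-uz}e^{-(s-u)G}du\,(z-G)$. Hence \eqref{NZ} becomes
\[
\hat\Phi(z)^{-1}=(1+\hat R(z))(z-G),\qquad R(u)=\int_u^\infty K(s)e^{-(s-u)G}ds,
\]
with $\int e^{\mu u}\|R(u)\|du\le r$. It follows that $e^{tG}=\Phi_t+(\Phi*R)(t)$, and so $\err(G)\le r$.

The Neumann series gives $(1+\hat R)^{-1}=1+\hat S$, with $\int e^{\mu u}\|S(u)\|du\le r/(1-r)\le\frac52\eps_\mu$. Thus
\[
\Phi_t=e^{tG}Z-\int_t^\infty e^{-(u-t)G}S(u)\,du,\qquad Z=1+\int_0^\infty e^{-uG}S(u)\,du .
\]
Since $\|e^{-uG}\|\le e^{\mu u}$, this proves \eqref{exp}.

To compare $M$ with $\Lambda$, we make three replacements in \eqref{fix}. Replacing $e^{-sG}$ by $e^{-s\LS}$ costs at most $2\gamma r$. Replacing $K$ by $K_1$ costs at most $\gamma\eps/(1-\eps)$. Finally, $K_1(s)$ is $D_s((0,s))$ with $\Phi_s$ in place of $e^{s\LS}$, and $\|\Phi_s-e^{s\LS}\|\le\gamma s$ by \eqref{first}. Replacing $K_1(s)$ by $D_s((0,s))$ thus costs at most $\gamma\eps$ and produces $\Lambda$. The total is at most $6\gamma\eps_\mu$. \qed

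\subsection{Proof of Theorem \ref{T2}}

Under (A) the integral \eqref{fix} may diverge. We replace $e^{-sG}$ by a bounded substitute. Call $G$ {\it stable} if its eigenvalues have negative real parts. Adjoints are taken in the Hilbert--Schmidt inner product.

\begin{lemma}\label{gram}
For stable $G$, put
\[
W=\int_0^\infty e^{uG}e^{uG^*}du,\qquad X_s=We^{sG^*}W^{-1},\qquad \Theta(u)=W^{-1}e^{uG}.
\]
Then $\int_0^\infty\|\Theta(u)\|du\le2d^{5/2}$, $\|X_s\|\le2d^{5/2}\sup_u\|e^{uG}\|$, and
\begin{equation}\label{div}
X_s-e^{-sz}=\Big(\int_0^se^{-uz}X_{s-u}\,du\Big)(1-\hat\Theta(z))(z-G).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} The identity $GW+WG^*=-1$ gives $X_s=e^{sG'}$, where $G'=-G-W^{-1}$. Since $z+G'=(1-\hat\Theta(z))(z-G)$, we get \eqref{div}.

The same identity gives $W^{-1}G+G^*W^{-1}=-W^{-2}$, whence $\int_0^\infty e^{uG^*}W^{-2}e^{uG}du=W^{-1}$. Write
\[
\Theta(2u)=(W^{-1}e^{uG}W^{1/2})(W^{-1/2}e^{uG}).
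\]
Regard the two factors as operators on a Hilbert space of dimension $d^2$. The squared Hilbert--Schmidt norm of each has integral $d^2$. So the trace norm of $\Theta$ has integral at most $2d^2$.

A map $\rho\mapsto A\tr(B^*\rho)$ with $\|A\|_2=\|B\|_2=1$ has diamond norm $\|A\|_1\|B\|_\infty\le\sqrt d$. By the singular value decomposition, both $\int\|\Theta\|$ and $\int\|\Theta^*\|$ are at most $2d^{5/2}$. It remains to note that $X_s=\int_0^\infty e^{uG}\Theta(u+s)^*du$. \qed

\medskip
We may assume $15d^5\eps\le1$, since otherwise $G=\LS$ works. In the real vector space of hermiticity preserving maps, let $U$ be the open set of stable $G$ with $\sup_t\|e^{tG}\|<2$. Fix $\kappa>0$. For $\theta\in[0,1]$ and $G\in U$, define
\[
f_\theta(G)=G-\LS+\kappa-\int_0^\infty e^{-\kappa s}K^\theta(s)X_s(G)\,ds .
\]
By \eqref{theta} and Lemma \ref{gram}, this is continuous in $(\theta,G)$. Its zeros lie in a bounded set, which is independent of $\kappa\le1$.

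Suppose that $f_\theta(G)=0$, and let $\Phi^\theta$ be the dynamics with couplings $\sqrt\theta\,V_a$. Equations \eqref{NZ} and \eqref{div} give
\[
\hat\Phi^\theta(z+\kappa)^{-1}=(1+\hat R(z))(z-G),
\]
where $R=R_0-R_0*\Theta$ and $R_0(u)=\int_u^\infty e^{-\kappa s}K^\theta(s)X_{s-u}ds$. We have
\[
\int\|R\|\le\frac{\eps}{1-2\eps}\,4d^{5/2}(1+2d^{5/2})\le13d^5\eps\le\frac{13}{15}.
\]
Now $e^{tG}$ is the sum of $e^{-\kappa t}\Phi^\theta_t$ and the convolution of that function with $R$. Therefore
\begin{equation}\label{apriori}
\sup_t\|e^{tG}-e^{-\kappa t}\Phi_t^\theta\|\le13d^5\eps,\qquad \int_0^\infty\|e^{tG}\|dt\le2/\kappa .
\end{equation}
These bounds pass to limits, and they imply $G\in U$. So the zero set of $f$ is compact in $[0,1]\times U$.

The map $f_0$ is a translation, with its zero $\LS-\kappa$ in $U$. By homotopy invariance of the Brouwer degree, $f_1$ has a zero $G_\kappa$. It satisfies $\tr G_\kappa\rho=-\kappa\tr\rho$. By \eqref{apriori}, any limit point of $G_\kappa$ as $\kappa\to0$ has the required properties. \qed

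\subsection{Proof of Theorem \ref{T3}}\label{S4}

We first treat analytic families of semigroups that are close to channels. The general case is then reduced to this one by curve selection.

Let $\cA$ be a finite direct sum of matrix algebras, with its usual trace. A Lindbladian $T$ on $\cA$ is {\it reversible} if $-T$ is also a Lindbladian. Let $\ft$ be a real vector space of commuting reversible Lindbladians. For $G$ generating a bounded semigroup, put
\[
\Delta_\ft(G)=\sup_{\kappa,\cL}\ \operatorname{dist}\Big(\kappa\int_0^\infty e^{-\kappa t}e^{t\cL}e^{tG}dt,\ \{\mbox{channels}\}\Big).
\]
The supremum runs over $\kappa>0$ and all Lindbladians $\cL$ commuting with $\ft$. By convexity, $\Delta_\ft(G)\le\sup_t\operatorname{dist}(e^{tG},\{\mbox{channels}\})$. We use $\Delta_\ft$ because $\Delta_0$ is semialgebraic.

\begin{proposition}\label{family}
Let $G(\theta)$ be analytic near $\theta=0$ and commute with $\ft$. Suppose that $e^{tG(\theta)}$ is bounded uniformly in $t\ge0$ and small $\theta>0$, and that $\Delta_\ft(G(\theta))\to0$ as $\theta\downarrow0$. Then there is an analytic family $\cL(\theta)$ commuting with $\ft$ such that, for small $\theta\ge0$, $\cL(\theta)$ is a Lindbladian and
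\[
\sup_{t\ge0}\|e^{tG(\theta)}-e^{t\cL(\theta)}\|\le C\theta .
\]
\end{proposition}

\noindent{\bf Proof.} We use induction on $\dim\cA$ and, for fixed $\cA$, descending induction on $\dim\ft$.

\smallskip
{\it Step 1: the leading generator.} If $G(\theta)\in\ft$ for all real $\theta$, take $\cL=G$. Otherwise write $G(\theta)=T(\theta)+\theta^kB(\theta)$, with both families analytic, $T(\theta)\in\ft$ and $B(0)\notin\ft$.

Addition of $T(\theta)$ and multiplication by $\theta^k$ are bijections of the set of Lindbladians commuting with $\ft$. Also $e^{tG}=e^{tT}e^{t\theta^kB(\theta)}$. Hence $B(\theta)$ satisfies the hypotheses, and it suffices to prove the claim for $B(\theta)$. We may therefore assume that $B:=G(0)\notin\ft$.

Taking $\cL=0$ in $\Delta_\ft$ shows that $\kappa(\kappa-B)^{-1}$ is a channel for every $\kappa>0$. So $e^{tB}=\lim_n(1-tB/n)^{-n}$ is a channel.

\smallskip
{\it Step 2: the undamped modes.} Let $P_\omega$ be the spectral projections of $B$ for its imaginary eigenvalues, which are semisimple, and let $P=\sum P_\omega$. By almost periodicity, $e^{tB}P$ is a limit of channels $e^{t_nB}$ for every real $t$. In particular $P$ is an idempotent channel.

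The structure theorem for fixed points of channels \cite[Theorem 6.14]{Wo} gives a decomposition $\bigoplus_k(\mathbb C^{n_k}\otimes\mathbb C^{m_k})\oplus\mathcal T$ of the underlying Hilbert space, and invertible density matrices $\sigma_k$, such that
\[
\operatorname{Ran}P=\bigoplus_k(M_{n_k}\otimes\sigma_k)\oplus0 .
\]
(Apply it to $P$ composed with the block diagonal projection onto $\cA$.) Put $\cA'=\bigoplus_kM_{n_k}$ and $\iota(\oplus x_k)=\oplus\, x_k\otimes\sigma_k$. Let $\pi_0$ compress to each block $\mathbb C^{n_k}\otimes\mathbb C^{m_k}$ and trace out $\mathbb C^{m_k}$. Then $\iota$ and $\pi=\pi_0P$ are channels, $\pi\iota=1$, and $\iota\pi=P$. If $P=1$ we take $\cA'=\cA$ and $\iota=\pi=1$.

The map $B'=\pi B\iota$ is a reversible Lindbladian, and $\ft'=\pi(\ft+\mathbb RB)\iota$ is a space of commuting reversible Lindbladians. Either $\dim\cA'<\dim\cA$, or $\cA'=\cA$ and $\dim\ft'>\dim\ft$.

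\smallskip
{\it Step 3: lifting.} We associate to each Lindbladian $A$ on $\cA'$ commuting with $\ft'$ a Lindbladian $\tilde A$ on $\cA$ commuting with $\ft$. It will be given by a real linear map and satisfy
\begin{equation}\label{lift}
\tilde A\iota=\iota A .
\end{equation}
The off-diagonal blocks of $A$ are completely positive. Applying the normal form of \cite{GKS} to the diagonal blocks gives $Ax=Yx+xY^*+Jx$. Here $Y=\oplus Y_k$ and $J$ depend real linearly on $A$, and $J$ is completely positive.

The matrix $\tilde Y=\oplus(Y_k\otimes1)\oplus0$ belongs to $\cA$, because $Y_k\otimes\sigma_k$ and $1\otimes\sigma_k$ do. The map
\[
\rho\mapsto\tilde Y\rho+\rho\tilde Y^*+\iota J\pi_0\rho
\]
has Lindblad form, since the trace of its value is $\tr A\pi_0\rho=0$. It satisfies \eqref{lift}. Average its conjugates over the compact group $\overline{e^{\ft}}$. This preserves both properties, because $\ft$ commutes with $P$ and $A$ commutes with $\pi\ft\iota$. The average is $\tilde A$.

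\smallskip
{\it Step 4: induction.} Let $P_\omega(\theta)$ be the Riesz projections of $G(\theta)$ continuing $P_\omega$, and let $P(\theta)$ be their sum. Put
\begin{equation}\label{sim}
S=\sum_\omega P_\omega(\theta)P_\omega+(1-P(\theta))(1-P)=1+O(\theta),\qquad G_1=S^{-1}G(\theta)S .
\end{equation}
Then $G_1$ commutes with $\ft$ and with every $P_\omega$. So $G'=\pi G_1\iota$ commutes with $\ft'$, and uniformly in $t$,
\[
\iota e^{tG'}=e^{tG}\iota+O(\theta).
\]
By \eqref{lift}, $e^{tA}e^{tG'}=\pi e^{t\tilde A}e^{tG}\iota+O(\theta)$, uniformly in $t$ and $A$. Hence $\Delta_{\ft'}(G')\le\Delta_\ft(G)+O(\theta)$.

The induction hypothesis now provides a family $\cL'(\theta)$ for $G'(\theta)$, and necessarily $\cL'(0)=B'$. The difference $A(\theta)=\cL'(\theta)-B'$ is a Lindbladian, as $B'$ is reversible and commutes with $\cL'$. Set
\[
\cL(\theta)=B+\tilde A(\theta).
\]
Then $\cL\iota=\iota\cL'$, so $(e^{t\cL}-e^{tG})P=O(\theta)$ uniformly in $t$.

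On the complement, $e^{tB}(1-P)$ decays exponentially. Both $\cL$ and $G$ equal $B+O(\theta)$ and generate uniformly bounded semigroups. Duhamel's formula shows that $e^{t\cL}(1-P)$ and $e^{tG}(1-P)$ both equal $e^{tB}(1-P)+O(\theta)$, uniformly in $t$. \qed

\medskip\noindent
{\bf Proof of part (2).} Let $\theta=\lambda^2$. By \eqref{kap} and \eqref{theta}, for small complex $\theta$ the map \eqref{fix} is an analytic contraction of the ball $\|M\|\le\mu/2$. So the generator of Theorem \ref{T1} is analytic, and $G(\theta)=\LS+\theta\Lambda+O(\theta^2)$.

The transformation \eqref{sim} with $B=\LS$ gives $G_1=\LS+\theta\Lambda_{\rm D}+O(\theta^2)$, which commutes with $\LS$ and has $\err(G_1)=O(\theta)$. Apply Proposition \ref{family} to $G_1$ with $\ft=\mathbb R\LS$. This yields $\cL(\theta)=\LS+\theta\cL_1+O(\theta^2)$ with error $O(\theta)$. Comparing $e^{t(\cL-\LS)}$ and $e^{t(G_1-\LS)}$ at $t=s/\theta$, $\theta\downarrow0$, gives $e^{s\cL_1}=e^{s\Lambda_{\rm D}}$. Hence $\cL_1=\Lambda_{\rm D}$. \qed

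\medskip\noindent
{\bf Proof of part (1).} Let $\mathcal K$ be the set of $G$ with $\re z\,\|(z-G)^{-1}\|\le2$ for all $\re z>0$. For $G,G'\in\mathcal K$ put
\[
\varrho(G,G')=\sup_{\re z>0}\re z\,\|(z-G)^{-1}-(z-G')^{-1}\| .
\]
Spijker's lemma \cite{Sp} says that a rational function $r$ of degree $n$, bounded on a line, satisfies $\int|r'|\,|dz|\le2\pi n\sup|r|$ on that line. Apply it to matrix entries in the formula
\[
e^{tG}=\frac1{2\pi it}\int_{\re z=1/t}e^{tz}(z-G)^{-2}dz .
\]
We find $\sup_t\|e^{tG}\|\le C_d$ on $\mathcal K$, and
\begin{equation}\label{kreiss}
\varrho(G,G')\le\sup_t\|e^{tG}-e^{tG'}\|\le C_d\,\varrho(G,G').
\end{equation}

We use three facts about semialgebraic sets \cite{BCR}. They are closed under projection. A semialgebraic family of nonempty sets has a semialgebraic selection. A semialgebraic function on $(0,x_0)$ is given near zero by a convergent Puiseux series.

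The integral in $\Delta_0$ is the unique solution $Y$ of $\kappa Y-\cL Y-YG=1$. The norm, the channels and the Lindbladians are semialgebraic. So
\[
f(x)=\sup\big\{\textstyle\inf_\cL\varrho(G,\cL):\ G\in\mathcal K,\ \Delta_0(G)\le x\big\}
\]
is a bounded, nondecreasing, semialgebraic function.

Suppose that $f(0+)=2a>0$. Select a semialgebraic curve $G(x)\in\mathcal K$ with $\Delta_0(G(x))\le x$ and $\inf_\cL\varrho(G(x),\cL)\ge a$. These three conditions are invariant under multiplication of $G$ by positive numbers. For suitable integers $p,q$, the family $\theta^pG(\theta^q)$ is analytic at zero. Proposition \ref{family} and \eqref{kreiss} then give $a\le C\theta$ for all small $\theta$, a contradiction.

Thus $f(0+)=0$, and the Puiseux expansion gives $f(x)\le C_dx^{\alpha_d}$ with $\alpha_d>0$. If $30d^5\eps\le1$, then the generator of Theorem \ref{T2} lies in $\mathcal K$ and has $\Delta_0(G)\le30d^5\eps$. Now \eqref{kreiss} proves the claim. For larger $\eps$ the claim follows from $\err(\LS)\le2$. \qed

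\subsection{Proof of Theorem \ref{T4}}

{\bf Part (1).} Consider the matrix element between the configurations with all spins up and all spins down. The diagram series shows that $\Phi_t$ multiplies it by the free phase times
\[
\exp\Big(-4N^2\lambda_1^2\int_0^t(t-s)\re C_{11}(s)\,ds\Big).
\]
For fixed $t$ this gives
\[
\|\Phi_{2t}-\Phi_t^2\|\ge4N^2\lambda_1^2\Big|\int_0^t\!\!\int_0^t\re C_{11}(u+v)\,du\,dv\Big|-O(\lambda_1^4).
\]
On the other hand, $\err(G)=\delta$ implies $\|\Phi_{2t}-\Phi_t^2\|\le3\delta+\delta^2$. \qed

\medskip
The other two parts use a Lindblad dynamics perturbed by weak noise with memory. Write $\mathcal D[L]\rho=L\rho L^*-\frac12\{L^*L,\rho\}$. Let $h$ be hermitian with integer eigenvalues, let $A$ and $V$ be hermitian and commute with $h$, and let $[h,L]=-L$. Assume $\|V\|\le1$ and $0<\eta<1$. Put
\[
\cL_0=\mathcal D[A]+\mathcal D[L]+\eta\mathcal D[L^*].
\]
Let $\Psi_t$ be the diagram series of Section \ref{S1}, with $\cL_0$ in place of $\LS$ and with one coupling $V$ whose correlation function is $\theta e^{-|t|}$. Thus $\Psi_t=e^{t\cL_0}+\theta\Psi^{(1)}_t+\cdots$, and the term of order $n$ is bounded by $(4\theta t)^n/n!$.

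\begin{lemma}\label{real}
There are models \eqref{H}, indexed by $\Omega\to\infty$, such that $\Phi_t-\Psi_t\to0$ uniformly for bounded $t\in(2\pi/\Omega)\mathbb N$. For large $\Omega$ they satisfy $\eps\le C\theta$, with $C$ universal.
\end{lemma}

The proof is given in Appendix \ref{app}.

\medskip\noindent
{\bf Part (2).} Use the basis $|0\rangle,\dots,|5\rangle$, write $P_j=\kb jj$, and take
\begin{gather*}
h=P_1+P_2+P_4,\qquad A=\sqrt\eta\,(\kb12+\kb21)+P_4,\qquad L=\kb32+\kb54,\\
V=\kb41+\kb14+\kb50+\kb05 .
\end{gather*}
The noise will create coherence between $0$ and $3$ without populating $0$ to first order. We show that a Lindbladian cannot imitate this.

\smallskip
{\it The model.} On the span of $P_1,P_2,P_3$, $\cL_0$ generates a reversible Markov chain. The rates are $\eta$ for $1\to2$, $2\to1$ and $3\to2$, and $1$ for $2\to3$. Let $\cR(z)=(z-\cL_0)^{-1}$ and $\cR(z)P_i=\sum_jp^i_j(z)P_j$. The return probability of a reversible chain is at least the stationary weight, so
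\begin{equation}\label{ret}
z\,p_1^1(z)\ge\frac{\eta}{1+2\eta}\ge\frac\eta3\qquad(z>0).
\end{equation}
At $z=\eta$, the chain equations give $p_2^i\le1$ for $i=1,3$, and as $\eta\to0$,
\begin{equation}\label{mat}
\eta\,(p^1_1,p_3^1)\to(\tfrac12,\tfrac12),\qquad \eta\,(p_1^3,p^3_3)\to(0,1).
\end{equation}
For every matrix $Y$,
\begin{equation}\label{row}
\langle0|\cR(z)Y|0\rangle=\frac{\langle0|Y|0\rangle}{z},\qquad
\langle0|\cR(z)Y|3\rangle=\frac{\langle0|Y|3\rangle}{z+\eta/2}.
\end{equation}

We have $\hat\Psi^{(1)}=\cR Q\cR$, where $Q(z)Y=-[V,\cR(1+z)[V,Y]]$. Here $[V,P_2]=[V,P_3]=0$ and $[V,P_1]=\kb41-\kb14$. Moreover,
\begin{align*}
\cL_0\kb41&=-(1+\tfrac\eta2)\kb41+\sqrt\eta\,\kb42,\\
\cL_0\kb42&=\sqrt\eta\,\kb41-\tfrac{3+\eta}2\kb42+\kb53,\\
\cL_0\kb53&=\eta\kb42-\eta\kb53 .
\end{align*}
Solving this system gives
\begin{equation}\label{Q}
\langle0|Q(z)P_1|0\rangle=0,\qquad
\langle0|Q(\eta)P_1|3\rangle=-a,\qquad a=\sqrt\eta\,\big(\tfrac15+O(\eta)\big).
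\end{equation}

\smallskip
{\it An approximating Lindbladian.} Put $\eta=\theta^{2/13}$ and $\delta=b\,\theta^{12/13}$, with $0<b\le1$ fixed and $\theta$ small, so that $\theta\le\delta$. Constants below do not depend on $b$ or $\theta$. Suppose that $\err(\cL)\le\delta$ for a Lindbladian $\cL$ in the model of Lemma \ref{real}.

With $s=2\pi/\Omega$, the map $\cL'=(e^{s\cL}-1)/s$ is a Lindbladian, and
\[
(z-\cL')^{-1}=s\sum_{n\ge0}(1+zs)^{-n-1}e^{ns\cL}.
\]
Choose $\Omega$ large, independently of $\cL$. Then for $z\in\{1,\eta,\sqrt\delta\}$,
\[
\|(z-\cL')^{-1}-\cR-\theta\,\cR Q\cR\|\le2\delta/z+C\theta^2/z^3 .
\]
The case $z=1$ shows that $E=\cL'-\cL_0$ satisfies $\|E\|\le C\delta$. Both resolvents have norm at most $1/z$. Expanding $(z-\cL')^{-1}$ to second order in $E$, we get
\begin{equation}\label{main}
\|\cR(E-\theta Q)\cR\|\le C(\delta/z+\delta^2/z^3).
\end{equation}

For $j=1,2,3$ put $\ell_j=\langle0|EP_j|0\rangle$ and $y_j=\langle0|EP_j|3\rangle$. Since $\cL'$ generates a positive semigroup, $\cL'P_j$ is positive semidefinite on $|j\rangle^\perp$. Hence $\ell_j\ge0$. Further, $\cL_0P_1=\eta(P_2-P_1)$ vanishes on the span of $|0\rangle$ and $|3\rangle$, so
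\[
|y_1|^2\le\ell_1\langle3|EP_1|3\rangle\le C\delta\,\ell_1 .
\]

Apply \eqref{main} to $P_1$ at $z=\sqrt\delta$ and take the $(0,0)$ entry. By \eqref{ret}, \eqref{row} and \eqref{Q}, $\ell_1\le C\delta^{3/2}/\eta$. Therefore
\[
|y_1|\le C\delta^{5/4}\eta^{-1/2}.
\]
Next apply \eqref{main} to $P_i$, $i=1,3$, at $z=\eta$, and take the $(0,3)$ entry. Since $|y_2|p_2^i\le C\delta$, we obtain
\[
|(y_1+\theta a)p_1^i+y_3p_3^i|\le C(\delta+\delta^2/\eta^2).
\]
The two limit vectors in \eqref{mat} are independent, so $|y_1+\theta a|\le C(\delta\eta+\delta^2/\eta)$. Altogether,
\[
\theta^{14/13}=\theta\sqrt\eta\le C\big(\delta^{5/4}\eta^{-1/2}+\delta\eta+\delta^2/\eta\big)\le Cb\,\theta^{14/13}.
\]
This is impossible for small $b$. As $\eps\le C\theta$, part (2) follows. \qed

\medskip\noindent
{\bf Part (3).} Take $n$ qubits, with Pauli matrices $X_k,Y_k,Z_k$, $0\le k<n$, and a clock with states $|x\rangle$, $0\le x\le9nr$. Here $r$ is a large integer. Let $q=x/r$ be the position of the clock, $\eta=1/2$, $h=-\sum_xx\kb xx$, and
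\begin{gather*}
L=\sqrt{2r}\sum_x\kb{x+1}x,\qquad A=\sqrt r\sum_k1_{[1,6]}(q-8k)Z_k,\\
V=\tfrac12\sum_k1_{[0,1)\cup(6,7]}(q-8k)Y_k .
\end{gather*}
On operators diagonal in the clock, $\cL_0$ acts as follows. The clock performs a random walk with rate $2r$ to the right and $r$ to the left. While $q\in[8k+1,8k+6]$, the matrices $X_k$ and $Y_k$ are damped at rate $2r$. As $r\to\infty$, the clock moves at unit speed until it reaches the end of its range, in probability and uniformly in its starting point.

Let $\chi=1(|q-8n|\le\frac12)$ and $X_S=\prod_{k\in S}X_k$. For a linear map $F$ define
\[
w(F)=\sum_{S\ne\emptyset}(i/\sqrt n)^{|S|}\,2^{-n}\tr\big[(\chi\otimes X_S)\,F(\kb00\otimes X_S)\big].
\]
With the term $S=\emptyset$ included, this is the average over signs $\sigma_k=\pm1$ of
\[
\tr\Big[\Big(\chi\otimes\prod_k\big(1+i\sigma_kX_k/\sqrt n\big)\Big)\,F\Big(\kb00\otimes\prod_k\frac{1+\sigma_kX_k}2\Big)\Big].
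\]
Hence $|w(F)|\le(1+\sqrt e)\|F\|\le3\|F\|$.

As $r\to\infty$, a factor $X_k$ contributes to $w(\Psi^{(1)}_{8n})$ only if one insertion of $V$ turns it into $Z_k$ before its damping interval and the other turns it back afterwards. So only $|S|=1$ contributes, and
\begin{equation}\label{w1}
w(\Psi_{8n}^{(1)})\to-i\sqrt n\,a_0,\qquad a_0=\int_0^1dv\int_6^7du\,e^{-(u-v)}>0 .
\end{equation}

Let $T=e^{\cL_0}$. For $0\le j<8n$ we claim that, uniformly in $E$,
\begin{equation}\label{w2}
|w(T^{8n-1-j}ET^j)|\le o(1)\|E\|\qquad(r\to\infty).
\end{equation}
Fix $S$ and $k\in S$. If $j\ge8k+2$, then $T^j(\kb00\otimes X_S)\to0$ in trace norm, since the clock has spent a time $1-o(1)$ or more in the damping interval of $k$. If $j\le8k+1$, then $(T^*)^{8n-1-j}(\chi\otimes X_S)\to0$ in operator norm. Indeed, a clock starting beyond $8k+3$ ends outside the support of $\chi$ with probability $1-o(1)$, and any other clock must cross $[8k+3,8k+6]$ to reach that support. This proves \eqref{w2}.

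Suppose that (3) fails for some $M$. Choose $\Omega\in2\pi\mathbb N$ large in Lemma \ref{real}. For small $\theta$ we then have a $G$ with $\|e^{tG}-\Psi_t\|\le M'\theta$ at $t=1$ and $t=8n$, where $M'$ depends only on $M$. Thus $e^G=T+E$ with $\|E\|\le(M'+2)\theta$. By \eqref{w2},
\[
w(e^{8nG}-T^{8n})=o(1)\,\theta+O(\theta^2).
\]
Compare this with \eqref{w1}. Letting $\theta\to0$ and then $r\to\infty$ gives $a_0\sqrt n\le3M'$, which is false for large $n$. \qed

\appendix
\section{Thermal realization of the examples}\label{app}

We prove Lemma \ref{real}. Put $\beta=\Omega^{-1}\log(1/\eta)$, and use the three couplings $A$, $L+L^*$ and $V$. Let $j_a\ge0$ be integrable functions with $j_a(-\omega)=e^{-\beta\omega}j_a(\omega)$. Choose form factors with mutually orthogonal angular parts and with
\[
\tfrac12\omega^2\int_{S^2}|g_a(\omega,\Sigma)|^2d\Sigma=(1-e^{-\beta\omega})j_a(\omega),\qquad\omega>0 .
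\]
Then $C_{ab}(t)=\delta_{ab}\int e^{-i\omega t}j_a(\omega)d\omega$. We take
\[
j_1(\omega)=j_2(\omega)=J(\omega/\Omega),\qquad
j_3(\omega)=\frac{\theta\,(1+\tanh(\beta\omega/2))}{\pi(1+\omega^2)},
\]
where $0\le J\in C_c^\infty$, $J(-x)=\eta^xJ(x)$, and $J(0)=J(1)=1/2\pi$.

For $a=1,2$ we have $C_{aa}(t)=\Omega C_0(\Omega t)$ with a fixed Schwartz function $C_0$. These couplings contribute $O(1/\Omega)$ to $\eps$. A contour shift gives $|C_{33}(t)|\le C\theta e^{-|t|/2}$ for $\beta\le1$. Also $C_{33}(t)\to\theta e^{-|t|}$ as $\Omega\to\infty$. Hence $\eps\le C\theta$ for large $\Omega$.

The Davies generator of the first two couplings, for the Hamiltonian $\Omega h$, is $\cL_0-i[H',\cdot\,]$. Here $H'$ is a real linear combination of $A^2$, $L^*L$ and $LL^*$, independent of $\Omega$ and commuting with $h$. Set $H_{\rm S}=\Omega h-H'$. Write the diagram series in the frame rotating with $\Omega h$, and expand in $H'$ as well.

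For bounded $t$ this series is dominated uniformly in $\Omega$, so we can take the limit term by term. Lines of type $1$ or $2$ shrink to points. Terms in which such a line encloses another insertion tend to zero, because $\int sc(s)ds=O(1/\Omega)$ for these lines. The parts of the remaining short lines that oscillate as $e^{\pm2i\Omega t}$ disappear by the Riemann--Lebesgue lemma. Each short line therefore becomes an insertion of $\cL_0-i[H',\cdot\,]$, and $H'$ cancels.

Since $V$ commutes with $h$, the lines of type $3$ converge to those defining $\Psi_t$. The convergence is uniform for bounded $t$. Finally, $e^{-it\Omega h}=1$ for $t\in(2\pi/\Omega)\mathbb N$. \qed

\end{document}
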